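\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ok}{\overline{k}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}_0}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Small solutions of equations on Drinfeld modules]{The sharp effective Bogomolov bound for Drinfeld modules with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
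\subjclass[2020]{Primary 11G09, 11G50}

\begin{abstract}
Let $E$ be a Drinfeld module with complex multiplication, for instance the Carlitz module. We prove that the solutions in $E^g$ of a polynomial equation of degree $\delta$ whose canonical height is less than $c/\delta$ lie in finitely many translates of algebraic submodules, each contained in the hypersurface. The constant $c>0$ depends only on $E$ and $g$, and the dependence on $\delta$ is optimal. This establishes the analogue for $E$ of the conjecture of Amoroso and David on the essential minimum, with no logarithmic loss. We also solve Lehmer's problem for the Carlitz Mahler measure of all irreducible polynomials that do not define such a translate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Points of small height on a commutative algebraic group should satisfy a nonlinear equation only for a linear reason. For tori, this is a theorem of Zhang \cite{Zha95}, made quantitative by Bombieri and Zannier \cite{BZ95} and by David and Philippon \cite{DP99}.

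Let $V\subsetneq\mathbb{G}_m^g$ be an irreducible variety over $\overline{\mathbb{Q}}$. Its \emph{essential minimum} $\mu^{\mathrm{ess}}(V)$ is the infimum of the $\eta$ for which the points of height at most $\eta$ are Zariski dense in $V$. Its \emph{obstruction index} $\omega(V)$ is the least degree of a nonzero polynomial vanishing on $V$.

\begin{theorem}[{Amoroso--David \cite{AD03}}]
If $V$ lies in no translate of a proper subtorus, then
\[
\mu^{\mathrm{ess}}(V)\geq\frac{c}{\omega(V)}\,\bigl(\log 3\omega(V)\bigr)^{-\kappa},
\]
where $c,\kappa>0$ depend only on $g$.
\end{theorem}

Amoroso and David conjectured that the logarithm can be removed. This is the geometric form of Lehmer's problem. Amoroso and Viada \cite{AV09} improved $c$ and $\kappa$, and Galateau \cite{Gal10} treated abelian varieties with enough ordinary primes. These proofs use congruences at many primes, and each loses a power of the logarithm. Our aim is to prove the conjectured bound itself for Drinfeld modules with complex multiplication.

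\subsection{The main result}
Put $A=\mathbb{F}_q[\theta]$ and $k=\mathbb{F}_q(\theta)$. Let $E=(\mathbb{G}_a,\phi)$ be a Drinfeld $\mathbb{F}_q[t]$-module over $\ok$, with $\phi_t=\theta+\kappa_1\tau+\dots+\kappa_r\tau^r$ and $\kappa_r\ne0$. We assume throughout that $E$ has \emph{complex multiplication}, meaning that $R:=\End(E)$ has rank $r$ over $\mathbb{F}_q[t]$. This covers the Carlitz module and all rank one Drinfeld modules of generic characteristic over arbitrary coefficient rings.

Let $\hh$ be the canonical height of Denis \cite{Den92}. For $0\neq a\in R$, let $|a|$ be the degree of the polynomial $a(X)$. A \emph{coset} in $E^g$ is a translate of the image of a map $E^h\to E^g$ given by a matrix over $R$. In particular, points are cosets.

Linear equations among given points of a Drinfeld module are well understood: Chen \cite{Che23} determined them explicitly and proved an analogue of Masser's bound \cite{Mas88}. For nonlinear equations, Scanlon \cite{Sca02} proved the Manin--Mumford conjecture; see \cite{Sae26} for a recent extension to Anderson modules. Ghioca \cite{Ghi06} formulated the Bogomolov conjecture. Lower bounds of Dobrowolski type for the height of a single point appear in \cite{Den92,Dem18}. Our main result is the following.

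\begin{theorem}\label{Thm:Main}
For every $g\geq1$ there is $c=c(E,g)>0$ with the following property. Let $F\in\ok[X_1,\dots,X_g]$ have degree at most $\delta_i$ in $X_i$, where $\delta_i\geq1$. Then the set
\[
\Bigl\{x\in E(\ok)^g \Bigm| F(x)=0,\ \ \sum_{i=1}^g\delta_i\,\hh(x_i)<c\Bigr\}
\]
is contained in a finite union of cosets on which $F$ vanishes identically.
\end{theorem}

The constant depends neither on the coefficients of $F$ nor on the field they generate. Using the height $\sum_i\hh(x_i)$ on $E^g$, we obtain the analogue of the Amoroso--David conjecture.

\begin{theorem}\label{Thm:Ess}
If an irreducible variety $V\subsetneq E^g$ over $\ok$ lies in no proper coset, then $\mu^{\mathrm{ess}}(V)\geq c(E,g)/\omega(V)$.
\end{theorem}

Both theorems are optimal up to the value of $c$; see Example~\ref{Ex:Sharp}. We also bound the size of a linear equation that the small solutions are forced to satisfy.

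\begin{theorem}\label{Thm:Linear}
There is $C=C(E,g)$ such that, if $F\neq0$ is as in Theorem~\ref{Thm:Main}, then every coset on which $F$ vanishes satisfies an equation
\[
a_1(x_1)+\dots+a_g(x_g)=\xi
\]
with $\xi\in\ok$, with $a_i\in R$ not all zero, and with $|a_i|\leq C\delta_i$.
\end{theorem}

Our last result concerns the Mahler measure $m(F)$ attached to the Carlitz module, which is recalled in Section~4.2. For a primitive polynomial over $A$, it is the mean of $\log|F|_\infty$ over the closure of the torsion points.

\begin{theorem}\label{Thm:Mahler}
There is $c_q>0$, depending only on $q$, such that $m(F)\geq c_q$ for every irreducible polynomial $F$ over $\ok$, in any number of variables, whose zero set is not a coset.
\end{theorem}

\begin{remark}
We do not bound the number of cosets in Theorem~\ref{Thm:Main}, and we do not treat modules without complex multiplication. Since points are cosets, our results do not settle Denis's conjecture $\hh(x)\gg[k(x):k]^{-1}$ for a single non-torsion point.
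\end{remark}

\subsection{Strategy and organization}
Instead of congruences, we use one place above $\infty$. At this place a point of height much less than $1/T$ usually lies in one of about $T^g$ small polydiscs. A hypersurface of degree $\delta$ meets a proportion $O(\delta/T)$ of them. After a reduction to curves and a change of coordinates, it therefore suffices to show that small points on a curve are nearly uniformly distributed at this scale.

As in Bilu's work on tori \cite{Bil97}, we detect uniformity with characters. Estimating the $T^g$ characters separately would lose a power of $T$. We instead reveal them a bounded number at a time, and show that each new character is almost uncorrelated with \emph{every} function of the earlier ones. The errors form geometric series, which is why no logarithm appears.

This conditional estimate has two sources. One is the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ97}. The other is an exact cancellation: a character extends to a function that is harmonic away from the locus of very small local height, and we pair it with a difference of two Green functions that vanishes on this locus.

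Section~2 constructs the character and collects the necessary potential theory and lattice theory. Section~3 proves the equidistribution theorem and Theorem~\ref{Thm:Main}. Section~4 gives the applications.

\section{Preliminaries}
\subsection{Table of symbols}
\begin{center}
\begin{tabular}{ll}
$K,\ K_\infty$ & the fraction field of $R$ and its completion for $|\cdot|$\\
$O,\ \pi,\ Q$ & the valuation ring of $K_\infty$, a uniformizer, and $|\pi|^{-1}$\\
$\Omega$ & an uncountable algebraically closed field containing $\mathbb{F}_q$\\
$\bk$ & an algebraic closure of $\Omega(\theta)$ containing $\ok$\\
$k_0$ & a finite extension of $\Omega(\theta)$ over which $E$ and $R$ are defined\\
$v_0,\ \CC$ & a place of $k_0$ above $\infty$, and a completed algebraic closure at $v_0$\\
$\mathbb{D}(\rho)$ & the open disc $\{x\in\CC\mid |x|_0<\rho\}$, where $|\cdot|_0=|\cdot|_{v_0}$
\end{tabular}
\end{center}

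All constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $E$ and $g$. We write $t$ for $\phi_t\in R$, so $|t|=q^r$. After an isomorphism, which preserves $\hh$, we may assume that $\phi_t$ is monic.

The ring $R$ is commutative, and it is discrete and cocompact in the local field $K_\infty$ \cite[Sec.~4.7]{Gos96}. Since $R$ has rank $r$,
\begin{equation}\label{Eq:CM}
\#\{a\in R\mid |a|\leq T\}\gg T\qquad(T\geq1).
\end{equation}
This is the essential use of complex multiplication.

We work over $\bk$, to which the Weil height $h$ and the canonical height $\hh$ extend. For an expression depending on a $k_0$-embedding $\sigma$ of a finite extension of $k_0$, the symbol $\EE$ denotes its average over all $\sigma$. Embeddings take values in $\CC$ unless another place is indicated.

\subsection{Local heights and an additive character}
For a place $v$ of $k_0$, put $\log|\cdot|_v=-\ord_v$ and
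\[
\lambda_v(x)=\lim_{n\to\infty}|t|^{-n}\log^+|t^n(x)|_v .
\]
The following properties are standard \cite{Poo95}. We have $\lambda_v(x+y)\leq\max(\lambda_v(x),\lambda_v(y))$ and $\lambda_v(a(x))=|a|\lambda_v(x)$ for $a\in R$. The difference $\lambda_v-\log^+|\cdot|_v$ is bounded, and it is zero for almost all $v$. Finally,
\[
[k_0:\Omega(\theta)]\,\hh(x)=\sum_v\EE\,\lambda_v(\sigma x).
\]

\begin{lemma}\label{Lem:Discs}
There is a continuous increasing bijection $\rho$ of $(0,\infty)$ such that, for each $y>0$ and all $a=t^n$ with $n$ large,
\begin{equation}\label{Eq:Truncation}
\max(\lambda_{v_0}(x),y)=\max\Bigl(\frac{\log|a(x)|_0}{|a|},y\Bigr)=\frac1{|a|}\sum_{b\in E[a]}\log\max\bigl(|x-b|_0,\rho(y)\bigr).
\end{equation}
Moreover $\{\lambda_{v_0}<y\}=E[a]+\mathbb{D}(\rho(y))$, and $\mathbb{D}(\rho(y))$ is the largest open disc about $0$ in this set.
\end{lemma}

\begin{proof}
Since $\phi_t$ is monic, $\lambda_{v_0}(x)=\log|x|_0$ as soon as either side is large. Applying this to $a(x)$ gives the first equality.

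Let $\rho'$ be the distance from $x$ to the group $E[a]$. Then
\[
\log|a(x)|_0=\sum_{b\in E[a]}\log\max(|b|_0,\rho').
\]
Define $\rho(y)$ as the value of $\rho'$ for which this sum equals $|a|y$. The second equality and the description of $\{\lambda_{v_0}<y\}$ follow. No larger open disc is covered by finitely many translates of $\mathbb{D}(\rho(y))$, so $\rho(y)$ is independent of $a$.

The function $\rho$ is continuous, strictly increasing and unbounded. The map $\phi_t$ sends $\mathbb{D}(\rho(y/|t|))$ onto an open disc in $\{\lambda_{v_0}<y\}$ of radius at least $|\theta|_0\,\rho(y/|t|)$. As $|\theta|_0>1$, we get $\rho(y)\to0$ when $y\to0$.
\end{proof}

Fix $0\neq b_0\in E[t]$ and define $s>0$ by $\rho(s)=|b_0|_0$. The number $s$ is rational. Put $\lambda=\lambda_{v_0}/s$, so that $\EE\,\lambda(\sigma x)\ll\hh(x)$. Fix a complex character $\ee$ of the additive group $\CC$ which is trivial on $\mathbb{D}(\rho(s))$ and has $\ee(b_0)\neq1$. For rational $0<\varepsilon<1$, put
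\[
\ee_\varepsilon(x)=\ee(x)\,\bigl(1-\max(\lambda(x),\varepsilon)\bigr)^+ .
\]

\begin{lemma}\label{Lem:Harmonic}
For $a=t^n$ with $n$ large,
\[
\ee_\varepsilon(x)=-\frac1{s|a|}\sum_{b\in E[a]}\ee(b)\log\max\bigl(|x-b|_0,\rho(s\varepsilon)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{Eq:Truncation},
\[
s|a|\,\ee_\varepsilon(x)=\sum_{b\in E[a]}\ee(x)\Bigl(\log\max(|x-b|_0,\rho(s))-\log\max(|x-b|_0,\rho(s\varepsilon))\Bigr).
\]
A term is nonzero only if $|x-b|_0<\rho(s)$, so we may replace $\ee(x)$ by $\ee(b)$. The substitution $b\mapsto b+b_0$ multiplies $\sum_b\ee(b)\log\max(|x-b|_0,\rho(s))$ by $\ee(b_0)\ne1$. Hence this sum is zero.
\end{proof}

For $f\in R^h$ write $f(x)=\sum_jf_j(x_j)$. If $\cX\subset R^h$ is a finite subgroup, the \emph{label} of $x\in\CC^h$ is the character
\[
\ell_\cX(x)\in\widehat{\cX},\qquad f\mapsto\ee(f(x)).
\]
The next lemma is a version of the Schwartz--Zippel bound for labels.

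\begin{lemma}\label{Lem:Count}
Let $h\leq g$, let $T_1,\dots,T_h\geq 1$ be powers of $|t|$, and put $\cX=\{f\in R^h\mid|f_j|\leq T_j\}$. Let $0\neq F\in\CC[X_1,\dots,X_h]$ have degree at most $\delta_j$ in $X_j$. Then the zeros of $F$ with $\lambda(x_j)<1/T_j$ for all $j$ have $O(\#\cX\cdot\sum_j\delta_j/T_j)$ different labels.
\end{lemma}

\begin{proof}
The set $\{\lambda<1/T_j\}$ is the inverse image of $\{\lambda<1\}$ under an additive polynomial of degree $T_j$. It is therefore a union of $N_j\ll T_j$ translates of $\mathbb{D}_j:=\mathbb{D}(\rho(s/T_j))$. If $0<|a|\leq T_j$, then $a(\mathbb{D}_j)$ is an open disc about $0$ in $\{\lambda<1\}$, so $\ee$ is trivial on it. Thus the label is constant on each of the $\prod_jN_j$ product polydiscs. By \eqref{Eq:CM}, it suffices to show that at most $\sum_j\delta_j\prod_{i\neq j}N_i$ of them contain a zero.

Choose a centre in each disc. Shrink the discs to closed discs with radii in $|\CC^\times|_0$, keeping a zero in every polydisc that had one. On a polydisc containing a zero, the reduction of $F$, normalized by its supremum norm, is nonconstant. So it involves some variable.

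Now fix $j$ and the discs in the other coordinates. The residue field is infinite, so we can specialize those coordinates in such a way that every reduction involving the $j$-th variable stays nonconstant. The resulting polynomial in $X_j$ has a zero in each of the corresponding discs. Hence there are at most $\delta_j$ such discs.
\end{proof}

\subsection{Potential theory on curves}
Let $Y$ be a smooth projective curve over $\CC$, with a finite set of nonzero rational functions on it. We use the slope formula \cite[Sec.~5]{BPR13}. The Berkovich curve $Y^{\mathrm{an}}$, punctured at the zeros and poles of these functions, retracts onto a skeleton $\Gamma$. This is a finite metric graph with one infinite ray for each puncture. For each function $y$ in our set, $\log|y|_0$ factors through $\Gamma$ and is piecewise affine and harmonic there. Its slope on the ray towards $P$ is $-\ord_Py$. We enlarge the set of functions, and with it $\Gamma$, whenever necessary.

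For a piecewise affine function $u$ on $\Gamma$, let $\Delta u$ be the measure whose mass at a point is the sum of the outgoing slopes. A \emph{test function} is a continuous, piecewise polynomial, complex function $\Psi$ on $\Gamma$ which is constant far out on every ray. We extend it to $Y^{\mathrm{an}}$ by the retraction and put $\Dir(\Psi)=\int_\Gamma|\Psi'|^2$. If $\Psi$ vanishes far out on every ray on which $u$ is unbounded, then
\begin{equation}\label{Eq:Parts}
\int\Psi\,\Delta u=-\int_\Gamma\Psi'u'.
\end{equation}

Let $G=\max_jr_j\lambda(y_j)$, where the $y_j$ are finitely many nonconstant functions and the $r_j$ are positive rationals. By \eqref{Eq:Truncation}, $G_\varepsilon:=\max(G,\varepsilon)$ is piecewise affine on a skeleton. The measure $\Delta G_\varepsilon$ is positive, of total mass
\[
\deg G:=s^{-1}\sum_{P\in Y(\CC)}\max_j\,r_j(-\ord_Py_j)^+ .
\]
Applying \eqref{Eq:Parts} to $\Psi=(B-G_\varepsilon)^+$ gives
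\begin{equation}\label{Eq:Energy}
\int_{\{G_\varepsilon<B\}}|G_\varepsilon'|^2\leq B\deg G\qquad(B>0).
\end{equation}

The following form of the variational principle is essentially known; compare \cite{Aut01,FRL06,Gub08}. We include a proof to record the constants.

\begin{proposition}\label{Prop:Variational}
Let $Y$ be a smooth, projective, geometrically irreducible curve over a finite extension $L/k_0$. Let $G$ be as above, with $y_j\in L(Y)$. For each embedding $\sigma$ of $L$, let $\Psi_\sigma$ be a test function on $Y^\sigma$. Let $z_1,z_2,\ldots\in Y(\bk)$ be distinct points with $\sum_jr_j\hh(y_j(z_m))\leq\eta$. Then
\[
\limsup_{m\to\infty}\Bigl|\deg G\cdot\EE\,\Psi_\sigma(\sigma z_m)-\EE\int\Psi_\sigma\,\Delta G_\varepsilon\Bigr|
\ll\bigl((\eta+\varepsilon)\deg G\cdot\EE\Dir(\Psi_\sigma)\bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
By approximation, we may assume that the $\Psi_\sigma$ are real and piecewise affine with rational vertices and values. Take $a=t^n$ with $n$ large. Enlarge $L$ and choose a smooth projective surface over $\Omega$ which is a model of $Y$, semistable above $v_0$. We may assume that its dual graphs contain all the vertices in use.

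Let $\mathcal{F}$ be the pullback of $v_0$. Let $\mathcal{D}$ be the coefficientwise maximum of the $\mathbb{Q}$-divisors $\varepsilon\mathcal{F}$ and $-\frac{r_j}{s|a|}\operatorname{div}(a(y_j))$. We choose the model so that this maximum is locally attained by a single term. Each term is nef, and each curve on the surface lies outside the support of the effective difference between $\mathcal{D}$ and some term. So $\mathcal{D}$ is nef.

The Green function of $\mathcal{D}$ is $G_\varepsilon$ above $v_0$, and it is $\max_j\frac{r_j}{s|a|}\log^+|a(y_j)|_v$ elsewhere. For $n$ large, the closures $Z_m$ of the $z_m$ therefore satisfy
\[
\mathcal{D}\cdot Z_m\leq\eta'\,\mathcal{F}\cdot Z_m,\qquad\text{with }\eta'\ll\eta+\varepsilon.
\]

Each $\Psi_\sigma$ defines a vertical $\mathbb{Q}$-divisor over the place of $\sigma$. Average these over the $\sigma$ defining the same place, and let $\mathcal{V}$ be the sum over places. Divide all intersection numbers by $[L:k_0]$. The usual description of vertical intersections on the dual graph \cite{Zha93} gives
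\[
\mathcal{D}\cdot\mathcal{F}=\deg G=:d,\qquad
\mathcal{D}\cdot\mathcal{V}=\EE\int\Psi_\sigma\Delta G_\varepsilon=:I,\qquad
\frac{\mathcal{V}\cdot Z_m}{\mathcal{F}\cdot Z_m}=\EE\,\Psi_\sigma(\sigma z_m).
\]
By convexity, it also gives $-\mathcal{V}^2\leq\EE\Dir(\Psi_\sigma)=:B$.

Let $\alpha,\gamma\in\mathbb{Q}$ satisfy $2d\gamma<2\alpha I-\alpha^2B$. Then $\mathcal{D}+\alpha\mathcal{V}-\gamma\mathcal{F}$ has positive square and positive degree on the fibres. By Riemann--Roch, some positive multiple is linearly equivalent to an effective divisor. So it meets all but finitely many $Z_m$ non-negatively. Hence
\[
\limsup_m\ \alpha\bigl(I-d\,\EE\,\Psi_\sigma(\sigma z_m)\bigr)\leq d\eta'+\alpha^2B/2 .
\]
Optimizing over $\alpha$ of either sign proves the claim.
\end{proof}

\subsection{Balanced lattices}\label{Sec:Lattices}
Let $Y$ be a smooth projective curve over $\bk$. Let $u=(u_1,\dots,u_h)$, with $h\leq g$, be \emph{independent} functions on $Y$. By this we mean that $f(u)$ is nonconstant for every $0\neq f\in R^h$. Put
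\[
\|f\|_P=s^{-1}(-\ord_Pf(u))^+,\qquad\|f\|=\sum_P\|f\|_P .
\]
Only the poles of the $u_j$ contribute. Each $\|\cdot\|_P$ extends to an ultrametric seminorm on $K_\infty^h$.

Their sum $\|\cdot\|$ is a norm. Indeed, $(K_\infty/R)^h$ is compact, so a nonzero null vector would have multiples arbitrarily close to nonzero points of $R^h$. But $\|f\|\geq s^{-1}$ at all such points.

A \emph{lattice} is a nonzero finitely generated $O$-submodule $M\subset K_\infty^h$. Put $\|M\|_P=\max_{f\in M}\|f\|_P$ and $\deg M=\sum_P\|M\|_P$.

\begin{definition}
A lattice $M$ is \emph{balanced} if
\[
\deg(M+O\pi^{-1}f)\geq Q^{1/g}\deg M\qquad\text{for all }f\in M\setminus\pi M.
\]
\end{definition}

\begin{lemma}\label{Lem:Balanced}
Every nonzero subspace $V\subset K_\infty^h$ is spanned by a balanced lattice $M$. All the lattices $\pi^nM$ are balanced, and $\|f\|\asymp\deg M$ for $f\in M\setminus\pi M$.
\end{lemma}

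\begin{proof}
Let $l(M)\in\mathbb{Z}$ be the length of $M$ relative to a fixed lattice spanning $V$, normalized to increase with $M$. The quantity $Q^{-l(M)/\dim V}\deg M$ is invariant under scaling. Since $\|\cdot\|$ is a norm, only finitely many lattices have bounded degree and $0\leq l(M)<\dim V$. So the quantity attains a minimum. Adjoining $\pi^{-1}f$ increases $l$ by one, so a minimizer is balanced.

For $f\in M\setminus\pi M$ we have $\|f\|\leq\deg M$. We also have
\[
Q^{1/g}\deg M\leq\deg(M+O\pi^{-1}f)\leq\deg M+Q\|f\|.\qedhere
\]
\end{proof}

Let $d_j=s^{-1}\deg u_j$ be the norm of the $j$-th basis vector. We call $u$ \emph{reduced} if
\begin{equation}\label{Eq:Reduced}
\|f\|\asymp\max_j|f_j|\,d_j\qquad(f\in K_\infty^h).
\end{equation}
The constants here are those obtained in the proof of Proposition~\ref{Prop:Curves}; they depend only on $E$ and $g$.

\section{The main theorem}
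\subsection{Cancellation for one character}
Let $Y$ and $u$ be as in Section~\ref{Sec:Lattices}, defined over a finite extension $L/k_0$. Let $S$ be the set of embeddings of $L$. Let $z_1,z_2,\ldots\in Y(\bk)$ be distinct points which are not poles of $u$. For $f\in K^h$, choose $0\ne a\in R$ with $af\in R^h$ and put
\[
\lambda_f=|a|^{-1}\lambda((af)(u)),\qquad\hh_f=|a|^{-1}\hh((af)(u)).
\]

Fix $1\leq i\leq h$ and a power $T\geq1$ of $|t|$. We treat the coordinates $u_j$ with $j<i$ separately from the others. Define
\begin{gather*}
\mathcal{I}=\{f\in R^h\mid|f_j|\leq T\text{ for }j<i,\ f_j=0\text{ for }j\geq i\},\\
G^{0}=T\max_{j<i}\lambda(u_j),\qquad w=(1-G^{0})^+,\qquad\nu^0=\deg G^{0},
\end{gather*}
with $G^0=0$ and $\nu^0=0$ if $i=1$. Let $V_i\subset K_\infty^h$ be the span of the basis vectors of index at least $i$. For a lattice $M$ spanning $V_i$, put $\cX(M)=\mathcal{I}\oplus(M\cap R^h)$.

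\begin{lemma}\label{Lem:Key}
Let $M$ be a balanced lattice spanning $V_i$, of degree $\nu$. Suppose that $M$ has a basis $\mathcal{B}\subset K^h$ with $\sum_{f\in\mathcal{B}}\hh_f(z_m)\leq\eta$ for all $m$. Let $f\in(M\setminus\pi M)\cap R^h$ and $\cX=\cX(\pi M)$. Then every function $\psi$ on $S\times\widehat{\cX}$ with $|\psi|\leq1$ satisfies
\[
\limsup_m\Bigl|\EE\Bigl[\bigl(w\cdot\psi(\sigma|_L,\ell_\cX(u))\cdot\ee(f(u))\bigr)(\sigma z_m)\Bigr]\Bigr|\ll\sqrt\eta+\sqrt{\nu^0/\nu}.
\]
\end{lemma}

\begin{proof}
We may assume that $\eta\leq1$ and $\nu^0\leq\nu$. Fix a rational $\beta$ with $Q^{-1}<\beta<Q^{1/g-1}$. On each $Y^\sigma$ put
\[
G=\max_{f'\in\mathcal{B}}\lambda_{f'},\qquad G^1=\max(\lambda_f,\beta G),\qquad G^2=\beta G .
\]
Then $\lambda_f\leq G$, $\deg G=\nu$ and $\deg G^2=\beta\nu$. Since $M$ is balanced,
\[
\nu\geq\deg G^1\geq Q^{-1}\deg(M+O\pi^{-1}f)\geq Q^{1/g-1}\nu.
\]
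Consequently
\begin{equation}\label{Eq:Gap}
\deg G^1-\deg G^2\gg\nu .
\end{equation}

On the open set $U=\{G<Q,\ G^0<1\}$ we have $\lambda_{f'}<1$ for all $f'\in\cX$. There $\ee(f'(u))$ is determined by the disc of $\{\lambda<1\}$ containing $f'(u)$. So $\psi(\sigma,\ell_\cX(u))$ extends to a locally constant function $\psi$ on $U$, which factors through a skeleton $\Gamma$. Set $\psi=0$ outside $U$.

Let $\kappa$ be the continuous function equal to $1$ on $[0,1/\beta]$, equal to $0$ on $[Q,\infty)$, and affine in between. For a small rational $\varepsilon>0$ put
\[
e=\ee_\varepsilon(f(u)),\qquad w_\varepsilon=(1-G^0_\varepsilon)^+,\qquad
\Psi=\psi\,\kappa(G)\,w_\varepsilon\,e,\qquad H=G^1_\varepsilon-G^2_\varepsilon .
\]
The factor $\kappa(G)w_\varepsilon$ vanishes outside $U$, so $\Psi$ is a test function. By \eqref{Eq:Energy},
\[
\Dir(e)\leq\nu,\qquad\Dir(w_\varepsilon)\leq\nu^0,\qquad\Dir(\kappa(G))\ll\nu.
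\]
Hence $\Dir(\Psi)\ll\nu$.

\textbf{Claim:} $\bigl|\int\Psi\,\Delta H\bigr|\leq3\sqrt{\nu\nu^0}$.

Note that $H=(\lambda_f-G^2_\varepsilon)^+$. If $H$ is unbounded on a ray then so is $G$, and $\Psi$ vanishes far out on that ray. Thus \eqref{Eq:Parts} applies, and we must bound $\int_\Gamma\Psi'H'$.

The integrand vanishes almost everywhere outside $\mathcal{A}=\{H>0,\ \lambda_f<1\}$. On $\mathcal{A}$ we have $\beta G<\lambda_f<1$, so $\kappa(G)=1$. Therefore
\[
\int_\Gamma\Psi'H'=\int_{\mathcal{A}}\psi\,(Hw_\varepsilon)'e'-\int_{\mathcal{A}}\psi\,Hw_\varepsilon'e'+\int_{\mathcal{A}}\psi\,H'w_\varepsilon'e .
\]
The first term equals $\int_\Gamma\Phi'e'=-\int\Phi\,\Delta e$, where $\Phi=\psi\,\kappa(G)\,w_\varepsilon H$ is a test function. By Lemma~\ref{Lem:Harmonic}, $\Delta e$ is supported on points where $|f(u)-b|_0=\rho(s\varepsilon)$ for a torsion point $b$. At these points $\lambda_f\leq\varepsilon$, so $H=0$. Thus the first term is exactly zero.

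On $\mathcal{A}$, the functions $H$, $G^1_\varepsilon$ and $G^2_\varepsilon$ are less than $1$. In particular, $\int_{\mathcal{A}}|H'|^2\leq4\nu$ by \eqref{Eq:Energy}. By Cauchy--Schwarz, the other two terms are at most $\sqrt{\nu\nu^0}$ and $2\sqrt{\nu\nu^0}$ in absolute value. This proves the claim.

Since $f\in M$, we have $\hh_f(z_m)\leq\eta$. Apply Proposition~\ref{Prop:Variational} to $G^1$ and to $G^2$, and subtract. By \eqref{Eq:Gap} and the claim,
\[
\limsup_m|\EE\,\Psi(\sigma z_m)|\ll\sqrt{\eta+\varepsilon}+\sqrt{\nu^0/\nu}.
\]
At each $\sigma z_m$, the value of $\Psi$ differs from the expression in the lemma by at most $2\varepsilon+G$. Also $\EE\,G(\sigma z_m)\ll\eta$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Equidistribution at the optimal scale}
For a finite subgroup $\cX\subset R^h$, consider the law of the pair
\[
\bigl(\sigma|_L,\ \ell_\cX(\sigma u(z_m))\bigr)\in S\times\widehat{\cX},
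\]
where $\sigma$ is a uniformly chosen embedding of $L(z_m)$. Let $D(\cX)$ be the $\limsup$, as $m\to\infty$, of its $\ell^1$-distance from the uniform law.

\begin{theorem}\label{Thm:Equi}
Suppose that $u$ is reduced. Let $T\geq1$ be a power of $|t|$ and let $0<\eta\leq1$. If $T\sum_j\hh(u_j(z_m))\leq\eta$ for all $m$, then
\[
D(\cX_T)\ll\eta^{1/4},\qquad\text{where }\cX_T=\{f\in R^h\mid|f_j|\leq T\}.
\]
\end{theorem}

\begin{proof}
Order the coordinates so that $d_1\leq\dots\leq d_h$. Put $\nu_0=d_1/2$ and $\nu_i=\eta^{-1/2}Td_i$ for $i\geq1$. Define
\[
\cX_{i,\nu}=\{f\in R^h\mid|f_j|\leq T\text{ for }j<i,\ \ |f_j|d_j\leq\nu\text{ for }j\geq i\}.
\]
Then $\cX_{1,\nu_0}=0$, $\cX_{i+1,\nu_i}\subset\cX_{i,\nu_i}$ and $\cX_T\subset\cX_{h,\nu_h}$. Passing to a subgroup does not increase $D$. So it suffices to prove that, for each $i$,
\begin{equation}\label{Eq:Stage}
D(\cX_{i,\nu_i})\leq D(\cX_{i,\nu_{i-1}})+O(\eta^{1/4}).
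\end{equation}

Fix $i$ and use the notation of Lemma~\ref{Lem:Key}. Give each $\sigma$ the additional weight $w(\sigma z_m)$. Define $D^w(\cX)$ like $D(\cX)$, by comparing the weighted law with the measure that has the same marginal on $S$ and is uniform on $\widehat{\cX}$. Again $D^w$ is monotone in $\cX$. Since $\EE(1-w)\leq\EE\,G^0\ll\eta$, we have $|D^w-D|\ll\eta$, uniformly in $\cX$.

Let $\cX\subset\cX'$ have index $n$, and let $\chi'\in\widehat{\cX'}$ extend $\chi\in\widehat{\cX}$. Then
\[
\mathbf{1}_{\ell_{\cX'}(x)=\chi'}=\mathbf{1}_{\ell_\cX(x)=\chi}\cdot\frac1n\sum_{f\in\cX'/\cX}\ee(f(x))\,\overline{\chi'(f)} .
\]
Separating the term $f=0$ and summing absolute values gives
\begin{equation}\label{Eq:Step}
D^w(\cX')\leq D^w(\cX)+\sum_{f}\limsup_m\sup_{|\psi|\leq1}\bigl|\EE[w\,\psi\,\ee(f(u))]\bigr|.
\end{equation}
Here $f$ runs over representatives of the nonzero classes, and $\psi$ over functions on $S\times\widehat{\cX}$. These functions form a finite-dimensional space, so the supremum and the $\limsup$ commute.

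By Lemma~\ref{Lem:Balanced} and \eqref{Eq:Reduced}, a balanced lattice $M$ of degree $\nu$ spanning $V_i$ satisfies
\[
\{f\in V_i\mid|f_j|d_j\leq\nu/C_1\}\subset M\subset\{f\in V_i\mid|f_j|d_j\leq C_1\nu\}
\]
for some $C_1\ll1$. It has a basis in $K^h$ by density. Each basis vector has $|f_j|\ll\nu/d_i$, so $\hh_f(z_m)\ll\nu\eta/(Td_i)$. Moreover $\nu^0\leq gTd_{i-1}$, where $d_0:=0$, and $[\cX(M):\cX(\pi M)]\ll1$. Thus \eqref{Eq:Step} and Lemma~\ref{Lem:Key} give
\[
D^w(\cX(M))-D^w(\cX(\pi M))\ll\Bigl(\frac{\nu\eta}{Td_i}\Bigr)^{1/2}+\Bigl(\frac{Td_{i-1}}{\nu}\Bigr)^{1/2}.
\]

Sum this over the scalings of one balanced lattice. Start at the largest scaling of degree at most $\nu_{i-1}/C_1$, and stop at the smallest of degree at least $C_1\nu_i$. The degrees form a geometric progression, so the total error is
\[
\ll\Bigl(\frac{\nu_i\eta}{Td_i}\Bigr)^{1/2}+\Bigl(\frac{Td_{i-1}}{\nu_{i-1}}\Bigr)^{1/2}\leq2\eta^{1/4}.
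\]
The first group $\cX(M)$ lies in $\cX_{i,\nu_{i-1}}$, and the last contains $\cX_{i,\nu_i}$. This proves \eqref{Eq:Stage}.
\end{proof}

\subsection{Small solutions of polynomial equations}
In this subsection, $F\in\bk[X_1,\dots,X_g]$ has degree at most $\delta_i$ in $X_i$, where $\delta_i\geq1$. We put $\hh_\delta(x)=\sum_i\delta_i\hh(x_i)$.

\begin{proposition}\label{Prop:Curves}
There is $c_1=c_1(E,g)>0$ with the following property. Suppose that $F$ vanishes on an irreducible curve $Y_0\subset E^g$ over $\bk$ which has infinitely many points with $\hh_\delta\leq c_1$. Then $F$ vanishes on a coset containing $Y_0$.
\end{proposition}

\begin{proof}
We first pass to reduced coordinates. The $R$-module $E(\overline{\bk(Y_0)})/E(\bk)$ is divisible and torsion free, so it is a $K$-vector space. Let $V$ be the span of the classes $[x_i]$ of the coordinate functions, and put $h=\dim V\geq1$. Using a maximal independent subset of the $x_i$, we apply Section~\ref{Sec:Lattices} to $V\otimes_KK_\infty$.

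Choose powers $a_i$ of $t$ with $\delta_i\leq|a_i|<|t|\delta_i$, and put $N=\sum_iO\,a_i[x_i]$. Let $M$ be a balanced lattice spanning $V\otimes K_\infty$. By the theory of elementary divisors, $N$ has a basis $w_1,\dots,w_h$ with $M=\bigoplus_jO\pi^{n_j}w_j$. After a small perturbation we may take $w_j\in V$. By Lemma~\ref{Lem:Balanced},
\begin{equation}\label{Eq:Orthogonal}
\Bigl\|\sum_jf_jw_j\Bigr\|\asymp\deg M\cdot\max_j|f_j|Q^{n_j}\asymp\max_j|f_j|\,\|w_j\| .
\end{equation}
We can write
\[
a_i[x_i]=\sum_j\alpha_{ij}w_j,\qquad w_j=\sum_i\alpha'_{ji}\,a_i[x_i],\qquad\alpha_{ij},\alpha'_{ji}\in K\cap O.
\]

Choose $0\neq b\in R$ such that all $m_{ij}:=b\alpha_{ij}/a_i$ lie in $R$. Choose $0\neq b'\in R$ such that all $b'\alpha'_{ji}$ lie in $R$. On a finite cover $Y$ of the smooth projective model of $Y_0$, there are functions $u_j$ with
\[
(b'b)(u_j)=\sum_i(b'\alpha'_{ji}a_i)(x_i).
\]
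Then $[u_j]=w_j/b$. Passing to the cover multiplies all norms by one factor, so $u$ is independent and reduced by \eqref{Eq:Orthogonal}. Moreover
\[
x_i=\xi_i+\sum_jm_{ij}(u_j)\quad(\xi_i\in\bk),\qquad|b|\,\hh(u_j)\leq|t|\,\hh_\delta(x).
\]
Write $\mathbf{m}=(m_{ij})$ and $\widetilde F(U)=F(\xi+\mathbf{m}(U))$. This polynomial vanishes on $u(Y)$. Its degree in each variable is at most $\sum_i\delta_i|b|/|a_i|\leq g|b|$. It suffices to show that $\widetilde F=0$, because the coset $\xi+\mathbf{m}(E^h)$ contains $Y_0$.

Suppose that $\widetilde F\neq0$. Let $L$ be a field of definition for $Y$, $u$ and $\widetilde F$. Let $C_2\geq1$, and let $T$ be a power of $|t|$ with $C_2|b|\leq T<|t|C_2|b|$. Lift the small points of $Y_0$ to distinct points $z_m\in Y(\bk)$. They satisfy $T\sum_j\hh(u_j(z_m))\leq\eta$ with $\eta\asymp C_2c_1$.

By Markov's inequality, all but a proportion $O(\eta)$ of the embeddings $\sigma$ have $\lambda(\sigma u_j(z_m))<1/T$ for every $j$. Apply Lemma~\ref{Lem:Count} to each conjugate of $\widetilde F$. The pairs $(\sigma|_L,\ell_{\cX_T})$ arising from these embeddings lie in a set of uniform measure $O(1/C_2)$. Therefore
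\[
D(\cX_T)\geq1-O(\eta)-O(1/C_2).
\]
Taking first $C_2$ large and then $c_1$ small contradicts Theorem~\ref{Thm:Equi}.
\end{proof}

The reduction to curves follows the argument behind Zhang's inequality of successive minima \cite{Zha95}.

\begin{lemma}\label{Lem:Slice}
Let $W\subset E^g$ be irreducible of dimension $n\geq1$ over $\bk$. Suppose that its points with $\hh_\delta\leq\eta$ are Zariski dense, where $\eta>0$. Then $W$ contains an irreducible curve $Y_0$ such that:
\begin{enumerate}
\item infinitely many points of $Y_0$ have $\hh_\delta\ll\eta$;
\item every $f\in R^g$ which is constant on $Y_0$ is constant on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n\geq2$. Let $B$ be large. Choose powers $a_i$ of $t$ with $B\delta_i\leq|a_i|<|t|B\delta_i$, and put $y_i=a_i(x_i)$. Since $h-\hh$ is bounded, a dense set of points of $W$ satisfies $\sum_ih(y_i)\leq\eta':=2|t|B\eta$.

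Take a projective model $\mathcal{W}$ of $W$ over $\Omega$, of dimension $n+1$, on which $\theta$ and the $y_i$ are morphisms to $\mathbb{P}^1_\Omega$. Put $\mathcal{F}=\theta^*\mathcal{O}(1)$ and $\mathcal{L}=\sum_iy_i^*\mathcal{O}(1)$. A point of $W(\bk)$ with closure $Z$ has $\sum_ih(y_i)=(\mathcal{L}\cdot Z)/(\mathcal{F}\cdot Z)$. We claim that
\begin{equation}\label{Eq:Zhang}
\mathcal{L}^{n+1}\leq(n+1)\,\eta'\,\mathcal{L}^n\cdot\mathcal{F}.
\end{equation}
Indeed, restriction to a fibre gives
\[
h^0(l\mathcal{L}-l'\mathcal{F})\geq h^0(l\mathcal{L})-l'h^0(l\mathcal{L}|_{\mathcal{F}}).
\]
If \eqref{Eq:Zhang} failed, asymptotic Riemann--Roch for the nef bundle $\mathcal{L}$ would give a nonzero section of $l\mathcal{L}-l'\mathcal{F}$ with $l'/l>\eta'$. This section would vanish on our dense set, which is absurd.

Embed $(\mathbb{P}^1)^g$ by the Segre map. Let $H_1,\dots,H_n$ be the pullbacks to $\mathcal{W}$ of general hyperplanes defined over $\Omega$. Points over $\Omega$ are Zariski dense in the space of hyperplanes over $\bk$, and $y$ is finite on $W$. By Bertini's irreducibility theorem \cite[Thm.~6.3]{Jou83}, the set
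\[
Y_0:=W\cap H_1\cap\dots\cap H_{n-1}
\]
is an irreducible curve over $\bk$.

By \eqref{Eq:Zhang}, the effective $1$-cycle $H_1\cdots H_n$ has a horizontal component of height at most $(n+1)\eta'$. For general $H_n$, this component gives a point of $Y_0$ outside any prescribed finite set. Such points have $\hh_\delta\leq((n+1)\eta'+O(1))/B\ll\eta$. This proves (1).

For (2), consider the tuples $(H_1,\dots,H_{n-1},z,z')$ in which $z,z'\in W$ lie on all the $H_j$ and $y(z)\neq y(z')$. They form an irreducible variety which dominates the space of the $H_j$. If $f$ is nonconstant on $W$, then $f(z)\neq f(z')$ on a dense open subset of this variety. So $f$ is nonconstant on a general $Y_0$. Since $R^g$ is countable and $\Omega$ is not, one choice of $Y_0$ works for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $W$ be an irreducible component of the Zariski closure of the set in the theorem. It suffices to find a coset containing $W$ on which $F$ vanishes. This is trivial if $W$ is a point.

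Otherwise, let $Y_0$ be given by Lemma~\ref{Lem:Slice}. If $c$ is small enough, Proposition~\ref{Prop:Curves} gives a matrix $\mathbf{m}$ such that $F$ vanishes on a translate of $\mathbf{m}(E^h)$ containing $Y_0$. Pick $z\in Y_0$. Every row vector $f\in R^g$ with $f\mathbf{m}=0$ is constant on $Y_0$, hence on $W$. So $W-z$ lies in the common kernel of these $f$.

This kernel has dimension $\operatorname{rank}\mathbf{m}$, so its identity component is $\mathbf{m}(E^h)$. Thus $W\subset z+\mathbf{m}(E^h)$. This coset contains $\ok$-points of $W$, so it is defined over $\ok$.
\end{proof}

\section{Applications and examples}
\subsection{Essential minima and linear equations}

\begin{proof}[Proof of Theorem~\ref{Thm:Ess}]
Let $F\ne0$ have degree $\omega(V)$ and vanish on $V$. Apply Theorem~\ref{Thm:Main} with all $\delta_i=\omega(V)$. The points of $V$ of height less than $c/\omega(V)$ lie in finitely many proper cosets. None of these contains $V$, so the points are not dense in $V$.
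\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Linear}]
Translation preserves partial degrees, so we may assume that the coset is $\mathbf{m}(E^h)$. Embed $\bk$ in $\CC$ over $k_0$. Choose powers $T_i$ of $|t|$ with $C_3\delta_i\leq T_i<|t|C_3\delta_i$, and put $\cX=\{f\in R^g\mid|f_i|\leq T_i\}$.

Suppose that $f\mathbf{m}\neq0$ for every $0\neq f\in\cX$. Then each such $f$ takes the value $b_0$ at a torsion point of $\mathbf{m}(E^h)$. As $\ee(b_0)\neq1$, the homomorphism $\ell_\cX$ from the torsion points of $\mathbf{m}(E^h)$ to $\widehat{\cX}$ is surjective. These points are zeros of $F$, and $\lambda$ vanishes on their coordinates. For $C_3$ large this contradicts Lemma~\ref{Lem:Count}. So some nonzero $f\in\cX$ is constant on the coset.
\end{proof}

\begin{example}\label{Ex:Sharp}
Let $a=t^n$ and $F=a(X_1)\,a(X_2)-1$, so that $\delta_1=\delta_2=|a|$. Put $\gamma=\sup|h-\hh|$. For $\xi\in\overline{\mathbb{F}}_q^\times$, a solution of $a(x_1)=\xi$, $a(x_2)=\xi^{-1}$ is a zero of $F$ with $\hh_\delta(x)\leq2\gamma$. There are infinitely many such zeros. But $F$ vanishes on no coset of positive dimension, because the affine line has no nonconstant map to a hyperbola. So the constant in Theorem~\ref{Thm:Main} cannot be replaced by a quantity tending to infinity with the degrees.

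More generally, let $V\subsetneq E^g$ be irreducible and in no proper coset. Let $V_n$ be a component of its inverse image under $t^n$. Then $\mu^{\mathrm{ess}}(V_n)=|t|^{-n}\mu^{\mathrm{ess}}(V)$ and $\omega(V_n)\leq|t|^n\omega(V)$. Hence $\omega(V_n)\mu^{\mathrm{ess}}(V_n)$ is bounded, while $\omega(V_n)\to\infty$ by Theorem~\ref{Thm:Ess}. That theorem is therefore optimal in every dimension $1\le\dim V<g$.
\end{example}

\subsection{Lehmer's problem in several variables}
Let $E$ now be the Carlitz module. In this subsection, places and embeddings are taken over $k$, with $\log|\cdot|_v=-\deg(v)\ord_v$. The closure $J$ of the torsion points in $\mathbb{C}_\infty$ is a compact group. The Carlitz exponential identifies it with $k_\infty/A$, and the subgroups $E[t^n]$ become equidistributed for its Haar probability measure $\mu$.

For a nonzero polynomial $F$ in $g$ variables, put $m_\infty(F)=\int_{J^g}\log|F|_\infty\,d\mu^{\otimes g}$. For finite $v$, let $m_v(F)$ be the logarithm of the largest absolute value of a coefficient. The Mahler measure of $0\neq F\in\ok[X_1,\dots,X_g]$ is
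\[
m(F)=\sum_v\EE\,m_v(\sigma F).
\]
It is additive on products and vanishes on constants. Jensen's formula $\int_J\log|y-x|_\infty\,d\mu(y)=\lambda_\infty(x)$ gives $m(X-x)=\hh(x)$; see \cite{BH05}.

\begin{lemma}\label{Lem:Specialize}
Let $B>m(F)$. Let $F_\zeta$ be obtained by substituting torsion points $\zeta=(\zeta_1,\dots,\zeta_j)$ for $j$ chosen variables. Then the $\zeta$ with $F_\zeta\neq0$ and $m(F_\zeta)<B$ are Zariski dense. In particular, $m(F)\geq0$.
\end{lemma}

\begin{proof}
Take any hypersurface over $k$ containing all $\zeta$ with $F_\zeta=0$, and let $Z_n$ be its complement in $E[t^n]^j$. The sets $Z_n$ are Galois stable, and their density tends to $1$. So they become equidistributed in $J^j$.

The function $\zeta\mapsto m_\infty((\sigma F)_\zeta)$ on $J^j$ is upper semicontinuous, with integral $m_\infty(\sigma F)$. Torsion points are integral, so substitution does not increase $m_v$ for finite $v$. Hence the average of $m(F_\zeta)$ over $Z_n$ has $\limsup$ at most $m(F)$. This proves the density. Taking $j=g$ gives $m(F)\geq0$.
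\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Mahler}]
Put $c_q=c(E,2)$. Let $F$ be irreducible with $m(F)<c_q$, and let $V$ be its zero set. We show that $V$ is a coset. We may assume that $g\geq2$ and that $\delta_1:=\deg_{X_1}F\geq1$.

Suppose first that $g=2$. By Lemma~\ref{Lem:Specialize}, for infinitely many torsion points $\zeta$ the polynomial $F(X_1,\zeta)$ has degree $\delta_1$ and measure less than $c_q$. One of its roots then has $\delta_1\hh(x_1)<c_q$. By Theorem~\ref{Thm:Main}, the curve $V$ is a coset.

Now let $g\geq3$ and fix $j\geq2$. Specialize all variables except $X_1$ and $X_j$. For a dense set of $\zeta$, the polynomial $F_\zeta$ involves $X_1$ and has measure less than $c_q$. Since $m$ is additive and non-negative, some irreducible factor has the same two properties. By the case $g=2$, this factor defines a coset in the $(X_1,X_j)$-plane. Its direction is not the $X_1$-axis.

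By Theorem~\ref{Thm:Linear}, only finitely many directions can occur as $\zeta$ varies. So one direction $B_j$ occurs for a dense set of $\zeta$. The corresponding curves are then dense in $V$, which gives $V+B_j=V$.

The group $B_2+\dots+B_g$ projects onto the last $g-1$ coordinates, so it has dimension at least $g-1$. It stabilizes the irreducible hypersurface $V$. Hence $V$ is one of its translates.
\end{proof}

\begin{thebibliography}{BPR13}

\bibitem[AD03]{AD03} F.~Amoroso and S.~David, \emph{Minoration de la hauteur normalis\'ee dans un tore}, J. Inst. Math. Jussieu \textbf{2} (2003), 335--381.

\bibitem[AV09]{AV09} F.~Amoroso and E.~Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. \textbf{150} (2009), 407--442.

\bibitem[Aut01]{Aut01} P.~Autissier, \emph{Points entiers sur les surfaces arithm\'etiques}, J. Reine Angew. Math. \textbf{531} (2001), 201--235.

\bibitem[BH05]{BH05} M.~Baker and L.-C.~Hsia, \emph{Canonical heights, transfinite diameters, and polynomial dynamics}, J. Reine Angew. Math. \textbf{585} (2005), 61--92.

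\bibitem[BPR13]{BPR13} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem[Bil97]{Bil97} Y.~Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem[BZ95]{BZ95} E.~Bombieri and U.~Zannier, \emph{Algebraic points on subvarieties of $\mathbb{G}_m^n$}, Internat. Math. Res. Notices (1995), 333--347.

\bibitem[Che23]{Che23} Y.-T.~Chen, \emph{Linear equations on Drinfeld modules}, Adv. Math. (2023); arXiv preprint, November 2020.

\bibitem[DP99]{DP99} S.~David and P.~Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa \textbf{28} (1999), 489--543.

\bibitem[Dem18]{Dem18} L.~Demangos, \emph{Lehmer problem and Drinfeld modules}, J. Number Theory \textbf{189} (2018); arXiv:1302.0152.

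\bibitem[Den92]{Den92} L.~Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. \textbf{294} (1992), 213--223.

\bibitem[FRL06]{FRL06} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[Gal10]{Gal10} A.~Galateau, \emph{Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes}, Comment. Math. Helv. \textbf{85} (2010), 775--812.

\bibitem[Ghi06]{Ghi06} D.~Ghioca, \emph{Equidistribution for torsion points of a Drinfeld module}, Math. Ann. \textbf{336} (2006), 841--865.

\bibitem[Gos96]{Gos96} D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[Gub08]{Gub08} W.~Gubler, \emph{Equidistribution over function fields}, Manuscripta Math. \textbf{127} (2008), 485--510.

\bibitem[Jou83]{Jou83} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

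\bibitem[Mas88]{Mas88} D.~Masser, \emph{Linear relations on algebraic groups}, New advances in transcendence theory, Cambridge Univ. Press, 1988, 248--262.

\bibitem[Poo95]{Poo95} B.~Poonen, \emph{Local height functions and the Mordell--Weil theorem for Drinfeld modules}, Compositio Math. \textbf{97} (1995), 349--368.

\bibitem[Sae26]{Sae26} F.~M.~Saettone, \emph{Manin--Mumford for Anderson modules}, arXiv:2612.42891.

\bibitem[Sca02]{Sca02} T.~Scanlon, \emph{Diophantine geometry of the torsion of a Drinfeld module}, J. Number Theory \textbf{97} (2002), 10--25.

\bibitem[SUZ97]{SUZ97} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem[Zha93]{Zha93} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993), 171--193.

\bibitem[Zha95]{Zha95} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

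\end{thebibliography}

\end{document}
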